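# The Peierls formula inverts the covariant symplectic form: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khavkine (2014) proved that, in a field theory with constraints and gauge symmetry, the Peierls formula is a two-sided inverse of the covariant symplectic form. We derive the full theorem from one application of Stokes' theorem and the antisymmetry of the symplectic form. The proof uses no exact sequence, homotopy, adjoint Green operator or equation for gauge parameters. It also needs fewer hypotheses. One of the two global assumptions of the theorem is superfluous, and only half of the other is used. Under Khavkine's local assumptions, that half is also necessary.

## 1. Known results and what is new

Peierls [P] defined a Poisson bracket by the difference $E=E_+-E_-$ of the retarded and advanced propagators. Forger and Romero [FR] proved covariantly that, for hyperbolic Euler–Lagrange equations, it is the bracket of the covariant symplectic form $\Omega$. Khavkine [K, Theorem 3.2] extended this to theories with constraints and gauge symmetry. His proof passes through about a dozen intermediate results, involving the Green operators of five hyperbolic operators and of their adjoints. It assumes two cohomological conditions, *global parametrizability* and *global recognizability*.

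The closest other results are the following.

* Hack and Schenkel [HS] show, for a class of linear gauge theories, that $E$ induces an isomorphism from observables to solutions modulo gauge. They assume a hyperbolic equation for the gauge parameters. See also [WZ, §2].
* Benini, Musante and Schenkel [BMS] prove a cochain version, including compatibility with the fixed-time form. They assume retarded and advanced homotopies for the whole complex of ghosts, fields and antifields.
* Harlow and Wu [HW] and Bernardes, Erler, Fırat and Khavkine [BEFK, §3.1] give short formal derivations of the identity $\Omega(\xi,E\alpha)=\langle\xi,\alpha\rangle$. The latter authors deduce that $\Omega$ is non-degenerate, taking for granted that observables separate tangent vectors. As described in their introduction, their §5 treats the two-sided inversion by a contracting homotopy for a "Peierls complex".

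The identity $\Omega(\xi,E\alpha)=\langle\xi,\alpha\rangle$ is the easy part of Khavkine's theorem. His tangent and cotangent spaces are specific quotients, defined by a gauge-fixed constrained system. Most of his work goes into showing that these quotients are in duality and that $E$ descends to a bijection between them.

**What is new.** We show that the easy identity also does this work. It makes $E$ antisymmetric on conserved sources. Antisymmetry then transfers non-degeneracy from one side of the duality to the other, and shows at the same time that $E$ descends to the quotients. This is Step 3 below. It replaces the homotopy identity for gauge transformations, the comparison of gauge-fixed and gauge-invariant spaces, and all use of the cohomology of the constraints.

Consequently Theorem 1 gives the conclusion of [K, Theorem 3.2] without the following hypotheses of [K]:

* parametrizability of the constraints, local or global;
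* the hyperbolic equations for gauge parameters and for gauge-invariant field combinations;
* formal exactness of any complex;
* the gauge-fixing compatibility condition;
* one of the two non-degeneracy conditions in global recognizability.

The remaining ingredients are known, and we prove them again. The Stokes lemma is a version of [W, Lemma 3.2.1] and of the argument in [FR]. The propagation of constraints in Step 1, and Step 2, follow [K]. The support argument in Step 3 is the usual one, as in [BGP, Theorem 3.4.7]. No lemma of [K] is assumed.

Section 2 states the theorem and Section 3 contains the whole proof. Section 4 is a complement, not needed for Theorem 1.

## 2. Setting and statement

We use the setting of [K] at a fixed background solution $\phi$, omitting the dots on linearized operators.

### Supports

Let $M$ be an oriented $n$-manifold with a globally hyperbolic cone structure, for example a Lorentzian one. A smooth Cauchy surface $\Sigma$ divides $M$ into a closed past $M_-$ and a closed future $M_+$. Orient $\Sigma$ as the boundary of $M_-$. We use one standard fact of causality theory, which is also used throughout [K]:

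$$\overline{I^\pm(K)}\cap M_\mp\ \text{ is compact for every compact } K\subset M. \tag{1}$$

See [BGP, Appendix A.5] for Lorentzian cones and [M, §2] for general cones.

Write $\Gamma_0$ for smooth sections of compact support. Write $\Gamma_+$, $\Gamma_-$ and $\Gamma_{sc}$ for those supported in $\overline{I^+(K)}$, in $\overline{I^-(K)}$, and in their union, for some compact $K$. Differential operators preserve these four classes.

Fix a smooth function $\chi$ equal to $0$ in the past of one Cauchy surface and to $1$ in the future of a later one. By (1), $\Gamma_+\cap\Gamma_-=\Gamma_0$, and every $u\in\Gamma_{sc}$ splits as

$$u=u_+-u_-,\qquad u_+=\chi u\in\Gamma_+,\qquad u_-=(\chi-1)u\in\Gamma_-. \tag{2}$$

### The symplectic form

For a vector bundle $F$, let $F^*$ be its densitized dual, and put $\langle u,\alpha\rangle=\int_M u\cdot\alpha$. A star on a differential operator denotes its formal adjoint. In every pairing below, one factor has compact support.

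Let $F$ be the field bundle. The first variation of the Lagrangian density is $\delta_\xi\mathcal L=\xi\cdot\mathrm{EL}-d\theta(\xi)$. At $\phi$, the Jacobi operator is $J\psi=\delta_\psi\mathrm{EL}$, and the presymplectic current is $\omega(\xi,\psi)=\delta_\psi\theta(\xi)-\delta_\xi\theta(\psi)$. Since $\delta_\psi\delta_\xi\mathcal L$ is symmetric in $\xi$ and $\psi$,

$$d\omega(\xi,\psi)=\xi\cdot J\psi-\psi\cdot J\xi. \tag{3}$$

In particular $J^*=J$. The covariant presymplectic form is the antisymmetric form

$$\Omega(\xi,\psi)=\int_\Sigma\omega(\xi,\psi),\qquad \xi,\psi\in\Gamma_{sc}(F).$$

Gauge transformations are generated by a differential operator $g:\Gamma(P)\to\Gamma(F)$ with $Jg=0$. Taking adjoints gives $g^*J=0$. We call the elements of $g\Gamma_{sc}(P)$ *pure gauge*.

### Hypotheses

The gauge-fixed equations consist of a hyperbolic equation $f\psi=0$ and a constraint $c\psi=0$, where $f:\Gamma(F)\to\Gamma(F^*)$ and $c:\Gamma(F)\to\Gamma(V)$. The constraint is propagated by an operator $h$ on $\Gamma(V)$. All operators named in the hypotheses, except $G_\pm$, are linear differential operators.

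**(H1)** For both signs, $f:\Gamma_\pm(F)\to\Gamma_\pm(F^*)$ has an inverse $G_\pm$, and $h$ is injective on $\Gamma_\pm(V)$.

**(H2)** There are operators $q,r,r_c,\bar r,\bar r_J,q_J,p_J$ such that

$$hc=qf,\qquad J=rf+r_c\,c,$$
$$q\bar r-h\bar r_J=q_J\,g^*,\qquad r\bar r+r_c\bar r_J=1+p_J\,g^*.$$

**(H3)** There is an operator $g'$ with $g'g=0$ and the following property. If $\psi\in\Gamma_{sc}(F)$ satisfies $g'\psi=0$, and $\langle\psi,\alpha\rangle=0$ for every $\alpha\in\Gamma_0(F^*)$ with $g^*\alpha=0$, then $\psi$ is pure gauge.

Each of these is assumed in [K]. Hypothesis (H1) is part of the Green hyperbolicity of $f$ and $h$. The first identity in (H2) is the integrability of the constraints [K, §2.2], and the other three are among the identities postulated in [K, §3.3.1]. Global recognizability [K, §3.2.3] says that the pairing between

$$\ker(g'|_{\Gamma_{sc}})\big/g\Gamma_{sc}\qquad\text{and}\qquad \ker(g^*|_{\Gamma_0})\big/g'^*\Gamma_0$$

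is non-degenerate. Hypothesis (H3) is its non-degeneracy in the first argument.

### Tangent and cotangent spaces

Define the gauge-fixed solutions $S$, the conserved sources $C$ and the trivial sources $N$ by

$$S=\{\psi\in\Gamma_{sc}(F): f\psi=0,\ c\psi=0\},$$
$$C=\{\alpha\in\Gamma_0(F^*): g^*\alpha=0\},\qquad N=f^*\Gamma_0(F)+c^*\Gamma_0(V^*).$$

The formal tangent and cotangent spaces of [K, §3.2.5] are

$$T=S/(S\cap g\Gamma_{sc}),\qquad T^*=C/(C\cap N).$$

In [K] the second is written $\{\alpha\in\Gamma_0(F^*):g^*\alpha\in g^*N\}/N$. This equals $(C+N)/N$, so it is the same space.

The pairing descends to $T\times T^*$, because $C$ annihilates pure gauge fields and $N$ annihilates $S$. The identity $J=rf+r_cc$ and its adjoint $J=f^*r^*+c^*r_c^*$ give

$$JS=0,\qquad J\Gamma_0(F)\subset C\cap N. \tag{4}$$

The Peierls propagator is $E=E_+-E_-$, where $E_\pm=G_\pm\bar r$.

**Theorem 1.** *Assume (H1)–(H3).*

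1. *The pairing of $T$ with $T^*$ is non-degenerate in both arguments.*
2. *The Peierls formula $\Pi[\alpha]=[E\alpha]$, for $\alpha\in C$, defines an antisymmetric map $\Pi:T^*\to T$.*
3. *On $S$, the form $\Omega$ is independent of $\Sigma$, and it descends to $T$. There is a unique map $\bar\Omega:T\to T^*$ with $\langle[\xi],\bar\Omega[\psi]\rangle=\Omega(\xi,\psi)$. It is given by $\bar\Omega[\psi]=[J(\chi\psi)]$.*
4. *$\bar\Omega\,\Pi=\mathrm{id}$ on $T^*$, and $\Pi\,\bar\Omega=\mathrm{id}$ on $T$.*

Part 4 is the statement of [K, Theorem 3.2]. Parts 1–3 are the results needed to give it meaning.

## 3. Proof of Theorem 1

**Lemma.** *Let $u_\pm\in\Gamma_\pm(F)$ satisfy $Ju_+=Ju_-=\alpha$. Then $\alpha\in C$, and $\Omega(\xi,u_+-u_-)=\langle\xi,\alpha\rangle$ for all $\xi\in S$.*

*Proof.* We have $\alpha\in\Gamma_+\cap\Gamma_-=\Gamma_0$ and $g^*\alpha=g^*Ju_+=0$. By (3) and (4), $d\omega(\xi,u_\pm)=\xi\cdot\alpha$. By (1), the restriction of $\omega(\xi,u_\pm)$ to $M_\mp$ has compact support. Stokes' theorem gives

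$$\Omega(\xi,u_\pm)=\pm\int_{M_\mp}\xi\cdot\alpha.$$

Subtract the two equations. ∎

**Step 1. Two cases of the lemma.** For $\psi\in S$ put $B\psi=J(\chi\psi)$. Since $J\psi=0$, the lemma applies to the splitting (2) of $\psi$. It gives

$$B\psi\in C,\qquad \Omega(\xi,\psi)=\langle\xi,B\psi\rangle\quad\text{for all }\xi\in S. \tag{5}$$

Next let $\alpha\in C$. Then

$$fE_\pm\alpha=\bar r\alpha,\qquad cE_\pm\alpha=\bar r_J\alpha,\qquad JE_\pm\alpha=\alpha. \tag{6}$$

The first equation is the definition of $E_\pm$. The second holds because $h$ is injective on $\Gamma_\pm$ and

$$h(cE_\pm\alpha-\bar r_J\alpha)=(q\bar r-h\bar r_J)\alpha=q_Jg^*\alpha=0.$$

The third follows from the first two, since $JE_\pm\alpha=(r\bar r+r_c\bar r_J)\alpha=\alpha$. By (6) and the lemma,

$$E\alpha\in S,\qquad \Omega(\xi,E\alpha)=\langle\xi,\alpha\rangle\quad\text{for all }\xi\in S. \tag{7}$$

**Step 2. Non-degeneracy in the first argument.** Suppose $\psi\in S$ annihilates $C$. Since $g^*g'^*=0$, the space $C$ contains $g'^*\Gamma_0$. Hence $g'\psi=0$, and $\psi$ is pure gauge by (H3).

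**Step 3. Non-degeneracy in the second argument.** By (7) and the antisymmetry of $\Omega$,

$$\langle E\alpha,\beta\rangle=\Omega(E\alpha,E\beta)=-\langle E\beta,\alpha\rangle\qquad(\alpha,\beta\in C). \tag{8}$$

Suppose $\alpha\in C$ annihilates $S$. The right side of (8) then vanishes for all $\beta$, so $E\alpha$ is pure gauge by Step 2. This applies in particular to every $\alpha\in C\cap N$. Hence $\Pi$ is well defined, and it is antisymmetric by (8). This proves part 2.

Use (2) to write $E\alpha=g(\varepsilon_+-\varepsilon_-)$ with $\varepsilon_\pm\in\Gamma_\pm(P)$. Then

$$u:=E_+\alpha-g\varepsilon_+=E_-\alpha-g\varepsilon_-\ \in\ \Gamma_+\cap\Gamma_-=\Gamma_0,\qquad Ju=\alpha, \tag{9}$$

where the last equation follows from (6) and $Jg=0$. By (4), $[\alpha]=0$ in $T^*$. Together with Step 2, this proves part 1.

**Step 4. Inversion.** The right side of the identity in (5) does not involve $\Sigma$, and it vanishes when $\xi$ is pure gauge. By antisymmetry, $\Omega$ descends to $T$. By (5) and part 1, $[B\psi]$ is the unique element of $T^*$ representing $\Omega(\,\cdot\,,\psi)$, so it depends only on $[\psi]$. This proves part 3.

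Equation (7) now says that $\bar\Omega\Pi[\alpha]=[\alpha]$. Finally, for $\psi\in S$ and $\alpha\in C$, equations (8), (5) and (7) give

$$\langle EB\psi,\alpha\rangle=-\langle E\alpha,B\psi\rangle=-\Omega(E\alpha,\psi)=\langle\psi,\alpha\rangle.$$

By part 1, $\Pi\bar\Omega[\psi]=[\psi]$. ∎

**Remarks.** For linearized gravity on a general background, [K, §4.4] conjectures that an operator $W'$ on gauge-invariant field combinations is Green hyperbolic, in order to meet the hypotheses of the theorem. Theorem 1 makes that conjecture unnecessary for this purpose, although (H3) must still be checked. Likewise, of the two conditions in the Maxwell case stated in [K2, Proposition 1], condition (b) can be omitted.

## 4. Complement: the remaining global hypothesis is necessary

Khavkine also shows, without global assumptions, that $E$ and $B$ induce mutually inverse linear maps, and he describes $T$ and $T^*$ in terms of $J$ alone. These statements are part of [K, Theorem 3.1]. We give a short proof of them and deduce that (H3) cannot be weakened. Only here do we need an equation for gauge parameters.

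**(H4)** There are differential operators $k,s,\bar r_s$ with $fg=sk$ and $f=\bar rJ+s\bar r_s$, such that $k:\Gamma_\pm(P)\to\Gamma_\pm(P^*)$ is surjective for both signs.

The local assumptions of [K] imply (H4). They include a Green hyperbolic $k$ with $fg=sk$, an identity $f=\bar rJ+\bar r_cc_g$, and the compatibility condition $s'\bar r_cc_g=0$. They also include exactness of the complex $(s'^*,s^*)$ on jets. On jets of sufficiently high order, $(\bar r_cc_g)^*$ therefore vanishes on the image of $s'^*$, which is the kernel of $s^*$. The two maps of an exact sequence of bundles have locally constant rank, since their ranks are lower semicontinuous with constant sum. So $(\bar r_cc_g)^*$ factors smoothly through the prolongation of $s^*$. Taking adjoints gives $\bar r_cc_g=s\bar r_s$.

**Theorem 2.** *Assume (H1), (H2) and (H4). Put $S_J=\ker J\cap\Gamma_{sc}(F)$.*

1. *$T\cong S_J/g\Gamma_{sc}$ and $T^*=C/J\Gamma_0$. The maps $E$ and $B$ induce mutually inverse isomorphisms between these spaces.*
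2. *Let $g'$ be any differential operator with $g'g=0$. Then $\Omega$ is non-degenerate on $T$ if and only if (H3) holds with this $g'$.*

*Proof.* The lemma and Step 1 did not use (H3), so they remain valid. Given $u\in\Gamma_\pm(F)$, solve $k\varepsilon=\bar r_su$ with $\varepsilon\in\Gamma_\pm(P)$. Then $f(u-g\varepsilon)=\bar rJu$. Applying $G_\pm$ gives the familiar homotopy identity (compare [BMS])

$$u-E_\pm Ju\in g\Gamma_\pm(P). \tag{10}$$

Let $\psi\in S_J$. By the lemma, $B\psi:=J(\chi\psi)$ lies in $C$. Applying (10) to the splitting (2) of $\psi$ shows that $\psi-EB\psi$ is pure gauge. Since $EB\psi\in S$, we obtain $T\cong S_J/g\Gamma_{sc}$.

For $u\in\Gamma_0(F)$, the two signs of (10) show that $EJu$ is pure gauge. Conversely, if $\alpha\in C$ and $E\alpha$ is pure gauge, then $\alpha\in J\Gamma_0$ by the computation (9). Thus $E$ induces an isomorphism $C/J\Gamma_0\to T$, whose inverse is induced by $B$.

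To finish part 1 we show that $C\cap N\subset J\Gamma_0$. Let $\alpha=f^*a+c^*b\in C$, with $a$ and $b$ compactly supported. For every $v\in\Gamma_0(F)$, use (10), and then (6) for the source $Jv\in C$:

$$\langle v,\alpha\rangle=\langle E_+Jv,\alpha\rangle=\langle a,\bar rJv\rangle+\langle\bar r_JJv,b\rangle=\langle v,\,J(\bar r^*a+\bar r_J^*b)\rangle.$$

Hence $\alpha=J(\bar r^*a+\bar r_J^*b)$.

For part 2, (H3) implies non-degeneracy by Theorem 1. Conversely, suppose $\Omega$ is non-degenerate on $T$, and let $\psi\in\Gamma_{sc}(F)$ annihilate $C$. Since $J\Gamma_0\subset C$, we have $J\psi=0$. By part 1 we may subtract a pure gauge field and assume $\psi\in S$. By (5), $\Omega(\psi,\xi)=\langle\psi,B\xi\rangle=0$ for all $\xi\in S$. So $\psi$ is pure gauge, which proves (H3). ∎
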